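\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Poincar\'e constant on manifolds with ends:\\ an elementary proof by medians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigor'yan, Ishiwata and Saloff-Coste used heat kernel estimates to show that, on a large class of manifolds with ends, the second largest end governs the Poincar\'e constant of central balls. We give a short proof that works directly from volume doubling and the Poincar\'e inequality on each end, by comparing medians along chains of balls. The proof needs none of their additional hypotheses and yields a two-sided estimate for every connected sum of such ends. This estimate also shows that the bound they conjectured for the general case can fail.
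\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\mu)$ be a weighted Riemannian manifold and $U\subset M$ a precompact connected open set. The \emph{Poincar\'e constant} $\Lambda(U)$ is the best constant in the inequality
\[
\inf_{a\in\mathbb R}\int_U|f-a|^2d\mu\le\Lambda(U)\int_U|\nabla f|^2d\mu,
\qquad f\in C^1(\overline U).
\]
The infimum is attained at the mean value $f_U$, and $1/\Lambda(U)$ is the Neumann spectral gap of $U$.

For a Euclidean ball of radius $r$ this constant is a multiple of $r^2$. A bottleneck can make it much larger. On $\mathbb R^3\#\mathbb R^3$, a large ball $B(o,r)$ centered in the neck has Poincar\'e constant of order $r^3$, and on $\mathbb R^2\#\mathbb R^2$ the order is $r^2\log r$.

More generally, let $M=M_1\#\cdots\#M_k$, where each $M_i$ satisfies volume doubling and the scale invariant Poincar\'e inequality. Let $V_i$ be the volume function of $M_i$ and put $h_i(r)=1+\int_1^r s\,ds/V_i(s)$. Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS} proved, under further hypotheses on the ends, that
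\begin{equation}\label{GISformula}
\Lambda(B(o,r))\simeq V_n(r)h_n(r),
\end{equation}
where $V_n(r)$ is the second largest of the volumes $V_i(r)$.

We prove by an elementary argument that, with no further hypotheses,
\begin{equation}\label{formula}
\Lambda(B(o,r))\simeq\max_{i\ne j}\ \min\{V_i(r),V_j(r)\}\,h_i(r).
\end{equation}
Under the hypotheses of \cite{GIS} this reduces to \eqref{GISformula}. To see where \eqref{formula} comes from, regard the ball as a star with $k$ arms, whose $i$-th arm has resistance $h_i(r)$ and carries the mass $V_i(r)$ at its tip. The proof justifies this picture by two lemmas. On the $i$-th end, a function of unit energy is within $L^2$ distance $Cr$ of a constant $c_i$ (Lemma \ref{outer}), and $c_i$ differs from the value at the center by at most $C\sqrt{h_i(r)}$ (Lemma \ref{series}).

The precise statements are Theorem \ref{main} and Corollary \ref{cor}.

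\smallskip
\noindent{\sc Notation.} We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. Constants may depend on the manifolds and on their reference points, but never on radii or on the function being estimated. For a ball $B=B(x,s)$ we put $tB=B(x,ts)$. We abbreviate $\E(u,U)=\int_U|\nabla u|^2d\mu$.

\section{Main results}

\subsection{Nice manifolds}

All manifolds are connected, geodesically complete, and carry a measure $\mu$ with a smooth positive density. We write $d$ for the geodesic distance, $B(x,r)$ for open balls, and $V(x,r)=\mu(B(x,r))$. The terminology is that of \cite{GIS}.

\begin{definition}
A non-compact manifold is \emph{nice} if there are $C>0$ and $\kappa\ge1$ such that every ball $B=B(x,r)$ satisfies
\begin{gather}
\mu(2B)\le C\mu(B),\tag{VD}\\
\int_B|u-u_B|^2d\mu\le Cr^2\E(u,\kappa B)\quad\text{for all }u\in C^1(\overline{\kappa B}).\tag{PI}
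\end{gather}
\end{definition}

By smooth approximation on slightly smaller balls, (PI) extends to bounded locally Lipschitz functions on $\kappa B$.

\subsection{Manifold with ends}

\begin{definition}
Let $k\ge2$. We call $M=M_1\#\cdots\#M_k$ a \emph{manifold with nice ends} if the $M_i$ are nice and there are compact sets $K\subset M$ and $K_i\subset M_i$ such that the components $E_1,\dots,E_k$ of $M\setminus K$ are isometric, with their measures, to $M_1\setminus K_1,\dots,M_k\setminus K_k$.
\end{definition}

We identify $E_i$ with $M_i\setminus K_i$ and fix points $o\in K$ and $o_i\in K_i$. Let $d_i$ and $B_i(x,r)$ be the distance and the balls of $M_i$. Let $V_i(r)$ be the measure of $B_i(o_i,r)$, and set
\[
h_i(r)=1+\Big(\int_1^r\frac{s\,ds}{V_i(s)}\Big)_+ .
\]
By (VD), the integral of $s/V_i(s)$ over $[t,2t]$ is comparable to $t^2/V_i(t)$. Hence, for $r\ge2$,
\begin{equation}\label{h}
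h_i(2r)\simeq h_i(r)\simeq h_i(r)-1\simeq\sum_{1\le2^l\le r}\frac{4^l}{V_i(2^l)}\gtrsim\frac{r^2}{V_i(r)}.
\end{equation}

A manifold is \emph{parabolic} if it has no positive Green function. By the classical volume test, $\int^\infty s\,ds/V(x,s)=\infty$ implies parabolicity (see \cite[Theorem 7.3]{G99}, and \cite[Chapter 11]{G09} for weighted manifolds). So $h_i\simeq1$ if $M_i$ is non-parabolic.

\subsection{Poincar\'e constant}

For each $r$, choose distinct indices $m=m(r)$ and $n=n(r)$ such that
\[
V_m(r)\ge V_n(r)\ge V_i(r)\quad\text{for all }i\ne m,
\]
and put
\begin{equation}\label{W}
\begin{split}
W(r)&=\max_{i\ne j}\ \min\{V_i(r),V_j(r)\}\,h_i(r)\\
&=\max\Big\{V_n(r)h_m(r),\ \max_{i\ne m}V_i(r)h_i(r)\Big\}.
\end{split}
\end{equation}
The two expressions agree because the best choice of $j$ is $n$ when $i=m$, and $m$ otherwise.

\begin{theorem}\label{main}
On any manifold with nice ends, for all large $r$,
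\[
\Lambda(B(o,r))\simeq W(r).
\]
\end{theorem}

To recover the results of \cite{GIS}, we recall the ordering condition used there.

\begin{definition}[COE]
The manifold $M$ has \emph{critically ordered ends} if there are $\varepsilon,\delta,\gamma_1,\gamma_2>0$ with
\[
\gamma_1<\varepsilon,\qquad\gamma_1+\gamma_2<\delta<2,\qquad2\gamma_1+\gamma_2<2,
\]
and a partition $\{1,\dots,k\}=I_{super}\sqcup I_{middle}\sqcup I_{sub}$ with the following properties on $[1,\infty)$.
\begin{itemize}
\item[(a)] If $i\in I_{super}$, then $V_i(r)\gtrsim r^{2+\varepsilon}$.
\item[(b)] If $i\in I_{sub}$, then $V_i(r)\lesssim r^{2-\delta}$ and $V_i(r)h_i(r)\simeq r^2$.
\item[(c)] If $i\in I_{middle}$, then $(R/r)^{2-\gamma_2}\lesssim V_i(R)/V_i(r)\lesssim(R/r)^{2+\gamma_1}$ for $r\le R$. If $i,j\in I_{middle}$, then $V_i\gtrsim V_j$ or $V_j\gtrsim V_i$. For such $i,j$, the relation $V_i\gtrsim V_j$ implies $V_ih_i\gtrsim V_jh_j$ and, when all ends are parabolic, also $V_ih_i^2\lesssim V_jh_j^2$.
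\end{itemize}
\end{definition}

\begin{corollary}\label{cor}
Let $M$ be a manifold with nice ends and let $r$ be large.
\begin{itemize}
\item[{\rm(i)}] If all ends are non-parabolic, then $\Lambda(B(o,r))\simeq V_n(r)$.
\item[{\rm(ii)}] If $M$ satisfies {\rm(COE)}, then $\Lambda(B(o,r))\simeq V_n(r)h_n(r)$.
\end{itemize}
\end{corollary}

This contains the main results of \cite{GIS}, Theorems 2.9 and 2.12 (we use the numbering of the arXiv version). Two of their hypotheses have been dropped: the condition $rV_i'(r)\lesssim V_i(r)$ for the lower bounds, and the condition (RCA) on parabolic ends. The latter asks that any two points of a large sphere about $o_i$ can be joined inside an annulus of fixed ratio around that sphere.

\subsection{Method and earlier work}

The only earlier proof of \eqref{GISformula} that we know is the one in \cite{GIS}. It first establishes two-sided heat kernel bounds on $M$, building on \cite{GS09,GIS18}. From these it derives a lower bound for the Dirichlet heat kernel in a ball, and then a Poincar\'e inequality with an enlarged ball by the method of Kusuoka and Stroock \cite{KS}. A Whitney covering finally removes the enlargement. None of these steps is used here. In particular, we neither need nor reprove the heat kernel estimates of \cite{GIS}. Besides (VD) and (PI) on the ends, the proof of Theorem \ref{main} uses only the classical fact that $\Lambda(D)<\infty$ for one fixed smooth precompact domain $D$.

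The ingredients have classical sources. Cutting a function at several levels and adding the energies of the pieces is Maz'ya's truncation method \cite{Mazya}. The same device is familiar from the triangle inequality for effective resistance. Lemma \ref{series} is a version for medians of the known lower bound for the capacity of an annulus. See \cite{HoK} for estimates by chains of balls, and \cite{BBL} for the sharp bound, which is obtained there from (VD) and (PI) with the help of the Keith--Zhong theorem \cite{KZ}. Lemma \ref{outer} is a case of Jerison's theorem \cite{Jerison} in its form for John domains. We prove it with a chain of balls as in Haj\l asz and Koskela \cite{HK}, followed by Fubini's theorem. Reductions of Poincar\'e inequalities to finite graphs appear in \cite[Section 3]{GS05}. The test function for the lower bound is taken from \cite{GIS}, but we use it on the largest end as well.

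\subsection{Structure of the paper}

Section \ref{SecEx} contains examples and is not used in the proofs. Section \ref{SecMed} proves the two lemmas on a single nice manifold. In Section \ref{SecPC} we reduce Corollary \ref{cor} to Theorem \ref{main} and then prove the theorem.

\section{Model manifolds and examples}\label{SecEx}

Equip $\mathbb R^N$, $N\ge2$, with the metric $dr^2+\psi(r)^2d\theta^2$, where $\psi$ is smooth and positive on $(0,\infty)$ and $\psi(r)=r$ for $r<1$. By \cite[Proposition 4.10]{GS05}, this manifold is nice if, for large $r$,
\begin{equation}\label{model}
\sup_{[r,2r]}\psi\lesssim\inf_{[r,2r]}\psi,\qquad\psi(r)\lesssim r,\qquad\int_0^r\psi^{N-1}ds\lesssim r\psi(r)^{N-1}.
\end{equation}
It satisfies (RCA) because the spheres about the origin are connected.

\begin{example}
Let $\psi_i(r)^{N-1}=r^{\alpha_i-1}$ for large $r$, where $N\ge\alpha_1\ge\dots\ge\alpha_k>0$. Then $V_i(r)\simeq r^{\alpha_i}$. As in \cite{GIS}, the constant $\Lambda(B(o,r))$ on the connected sum is of order $r^{\alpha_2}$, $r^2\log r$ or $r^2$ according as $\alpha_2>2$, $\alpha_2=2$ or $\alpha_2<2$.
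\end{example}

Conjecture 2.16 of \cite{GIS} concerns manifolds with nice ends whose parabolic ends satisfy (RCA). It asserts that $\Lambda(B(o,r))$ is at most a constant times the second largest of the numbers $V_i(r)h_i(r)$. The term $V_nh_m$ in \eqref{W} can violate this when a volume function oscillates. (Other ends with oscillating volume were constructed in \cite{GISsurvey}.)

\begin{example}[The conjectured bound fails]
Let $M=M_1\#\mathbb R^3$, where $M_1$ is the model with $N=3$ and
\[
v(r):=r\psi(r)^2=r^{2+\sin\log\log r}\quad\text{for large }r.
\]
We have $v(r)\le r^3$ and
\[
\frac{rv'(r)}{v(r)}=2+\sin\log\log r+\cos\log\log r\in\Big[\frac12,\frac72\Big].
\]
Thus $v$ is increasing and doubling, and $v'\simeq\psi^2$. It follows that \eqref{model} holds and that $V_1\simeq v$. Since $V_2(r)h_2(r)\simeq r^3$, the conjecture predicts $\Lambda(B(o,r))\lesssim r^3$.

Let $r\to\infty$ through values with $\sin\log\log r=1$, and put $s=r^\alpha$, where $\alpha=e^{-\pi}$. Then $V_1(r)\simeq r^3$ and $V_1(s)\simeq s$, so $h_1(r)\ge h_1(s)\gtrsim s$ by \eqref{h}. For these $r$, Theorem \ref{main} gives
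\[
\Lambda(B(o,r))\gtrsim\min\{V_1(r),V_2(r)\}\,h_1(r)\gtrsim r^{3+\alpha}.
\]
\end{example}

\section{Median estimates (estimates on one end)}\label{SecMed}

In this section $X$ is a nice manifold with a reference point $o$. We put $V(r)=V(o,r)$ and define $h$ from $V$ as before. All functions are bounded and locally Lipschitz on their domains.

\subsection{Preliminary estimates}

The \emph{median} $\med_Bu$ of $u$ on a ball $B$ is the number $t$ such that each of the sets $\{u\le t\}$ and $\{u\ge t\}$ fills at least half of $B$ in measure. It is unique: if $t<t'$ were two medians, then $B\cap\{t<u<t'\}$ would be an open null set, and it would be non-empty because $B$ is connected. The definition gives at once
\begin{align}
\mu(B)\,|\med_Bu-a|^2&\le2\int_B|u-a|^2d\mu,\label{cheb}\\
\med_B(\varphi\circ u)&=\varphi(\med_Bu),\label{commute}
\end{align}
for every $a\in\mathbb R$ and every continuous non-decreasing function $\varphi$.

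Suppose that a ball $B$ of radius $s$ contains balls $B',B''$ of radii at least $s/4$, and that $u$ is defined on $\kappa B$. Then
\begin{equation}\label{step}
|\med_{B'}u-\med_{B''}u|^2\lesssim\frac{s^2}{\mu(B)}\,\E(u,\kappa B).
\end{equation}
Indeed, the three balls have comparable measures by (VD), so it suffices to apply \eqref{cheb} on $B'$ and $B''$ with $a=u_B$, and then (PI). Both lemmas below follow by summing \eqref{step} along a chain of balls.

\subsection{Medians on concentric balls}

\begin{lemma}\label{series}
If $R\ge2$ and $u$ is defined on $B(o,\kappa R)$, then
\[
|\med_{B(o,R)}u-\med_{B(o,1)}u|^2\lesssim h(R)\,\E(u,B(o,\kappa R)).
\]
\end{lemma}

\begin{proof}
For $0\le j\le J=\lceil\log_2R\rceil$, put
\[
s_j=\min\{2^j,R\},\qquad a_j=\med_{B(o,s_j)}u,\qquad b_j=\max\{a_0,\dots,a_j\}.
\]
Replacing $u$ by $-u$ if necessary, we assume $a_J\ge a_0$. For $j\ge1$ consider the truncation
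\[
u_j=\min\{\max\{u,b_{j-1}\},b_j\},
\]
and let $e_j=\E(u_j,B(o,\kappa R))$. Almost everywhere, $\nabla u_j$ equals $\nabla u$ on the set $\{b_{j-1}<u<b_j\}$ and vanishes off it. These sets are disjoint, so
\[
\sum_{j=1}^Je_j\le\E(u,B(o,\kappa R)).
\]
Since $a_{j-1}\le b_{j-1}$ and $\max\{a_j,b_{j-1}\}=b_j$, formula \eqref{commute} shows that $u_j$ has median $b_{j-1}$ on $B(o,s_{j-1})$ and median $b_j$ on $B(o,s_j)$. By \eqref{step} with $B=B(o,s_j)$,
\[
(b_j-b_{j-1})^2\lesssim\frac{s_j^2}{V(s_j)}\,e_j .
\]
The Cauchy--Schwarz inequality and \eqref{h} now give
\[
(a_J-a_0)^2\le(b_J-b_0)^2\lesssim\sum_{j=1}^J\frac{s_j^2}{V(s_j)}\ \sum_{j=1}^Je_j\lesssim h(R)\,\E(u,B(o,\kappa R)).\qedhere
\]
\end{proof}

\begin{remark}
Without truncation, the nested balls would count the same energy many times. In $\mathbb R^2$ one would get $\log^2R$ in place of $\log R$. Medians allow the truncation because of \eqref{commute}, which fails for mean values.
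\end{remark}

\subsection{Neighborhoods of a compact set}

Put $\eta=1/(2\kappa)$.

\begin{lemma}\label{outer}
Let $S\subset X$ be a compact set containing $o$, let $\eta r>\diam S$, and let $u$ be defined on $\Omega=\{x:d(x,S)<r\}$. Then $c=\med_{B(o,\eta r)}u$ satisfies
\[
\int_\Omega|u-c|^2d\mu\lesssim r^2\,\E(u,\Omega).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ and $x\in\Omega$, put
\[
r_j=(1-\eta)^jr,\qquad g_j(x)=\Big(\frac{\E(u,\Omega\cap B(x,2r_j))}{V(x,r_j)}\Big)^{1/2}.
\]
If $d(x,y)<2r_j$, then $V(y,2r_j)\lesssim V(x,r_j)$ by (VD). So Fubini's theorem gives, uniformly in $j$,
\begin{equation}\label{fubini}
\int_\Omega g_j^2\,d\mu\le\int_\Omega|\nabla u(y)|^2\int_{B(y,2r_j)}\frac{d\mu(x)}{V(x,r_j)}\,d\mu(y)\lesssim\E(u,\Omega).
\end{equation}

Fix $x\in\Omega$ and a shortest geodesic from $x$ to $S$. Let $x_j$ be its point at distance $\min\{r_j,d(x,S)\}$ from $x$. Since $d(x_j,S)+r_j=\max\{d(x,S),r_j\}\le r$, the balls $Q_j=B(x_j,\eta r_j)$ satisfy
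\[
2\kappa Q_j=B(x_j,r_j)\subset\Omega\cap B(x,2r_j).
\]
Also $\mu(2Q_j)\gtrsim V(x,r_j)$ by (VD). We have $B(o,\eta r)\subset2Q_0$ because $x_0\in S$, and $Q_{j+1}\subset2Q_j$ because $d(x_j,x_{j+1})\le\eta r_j$. As $r_{j+1}\ge r_j/2$, we may apply \eqref{step} in $2Q_j$ to get
\[
|c-\med_{Q_0}u|\lesssim r_0\,g_0(x),\qquad|\med_{Q_j}u-\med_{Q_{j+1}}u|\lesssim r_j\,g_j(x).
\]
By continuity, $\med_{Q_j}u\to u(x)$. Hence $|u-c|\lesssim\sum_{j\ge0}r_jg_j$ everywhere in $\Omega$. Taking $L^2(\Omega)$ norms and using \eqref{fubini} and $\sum_jr_j=r/\eta$ completes the proof.
\end{proof}

\section{Estimate of the Poincar\'e constant}\label{SecPC}

\subsection{Remarks on the condition (COE)}

\begin{proof}[Proof of Corollary \ref{cor} from Theorem \ref{main}]
In case (i) all $h_i\simeq1$, so $W\simeq V_n$ by \eqref{W}. In case (ii) we claim that, at each $r\ge1$,
\begin{equation}\label{order}
V_i(r)\ge V_j(r)\ \Longrightarrow\ h_i(r)\lesssim h_j(r)\ \text{ and }\ V_j(r)h_j(r)\lesssim V_i(r)h_i(r).
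\end{equation}
Applied to the pair $(m,n)$ and to the pairs $(n,j)$ with $j\ne m$, this gives $W\simeq V_nh_n$, as required.

The claim is clear if $i,j\in I_{super}$, where $h_i\simeq h_j\simeq1$, and if $i,j\in I_{sub}$, where $V_ih_i\simeq V_jh_j\simeq r^2$. For the other pairs, write $i\succeq j$ if $V_i\gtrsim V_j$ and $V_ih_i\gtrsim V_jh_j$ on $[1,\infty)$. Two indices in $I_{middle}$ are comparable by (c). For $l\in I_{middle}$, condition (c) and \eqref{h} also give
\[
r^{2-\gamma_2}\lesssim V_l(r),\qquad r^2\lesssim V_l(r)h_l(r)=V_l(r)+\int_1^r\frac{V_l(r)}{V_l(s)}\,s\,ds\lesssim r^{2+\gamma_1}.
\]
Since $\gamma_1<\varepsilon$ and $\gamma_2<\delta$, it follows from (a) and (b) that indices in different classes are comparable too, in the order $I_{super}\succeq I_{middle}\succeq I_{sub}$.

If $i\succeq j$, then $h_i\lesssim h_j$ by integration, and \eqref{order} holds. If $j\succeq i$, then $h_j\lesssim h_i$. At any $r$ with $V_i(r)\ge V_j(r)$ we then have
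\[
V_jh_j\lesssim V_ih_i\lesssim V_jh_j\le V_ih_j,
\]
which contains both inequalities of \eqref{order}.
\end{proof}

\subsection{Choice of the central part}

Put $|x|=d(x,K)$. For $x\in E_i$ we have
\begin{equation}\label{dist}
|x|=d_i(x,K_i).
\end{equation}
Indeed, by completeness, both sides equal the infimum of the lengths of curves in $E_i$ that start at $x$ and lie in no compact subset of $E_i$.

We may assume that $K$ is a closed ball $\overline B(o,\rho)$. To arrange this, take such a ball containing $K$, remove it from each $E_i$, and add the removed part to $K_i$. The new $K_i$ is closed, and it is bounded by \eqref{dist}. Formula \eqref{dist} remains valid for the same reason as before. The new $E_i$ may be disconnected, which plays no role below.

Now $U:=\{|x|<r\}$ is the ball $B(o,\rho+r)$. By (VD) and \eqref{h}, $W(\rho+r)\simeq W(r)$ for large $r$. So Theorem \ref{main} amounts to $\Lambda(U)\simeq W(r)$. Both halves of the proof use the bound
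\begin{equation}\label{vol}
\mu(E_i\cap\{|x|<s\})\le V_i(s+\diam K_i)\lesssim V_i(s),\qquad s\ge1.
\end{equation}

\subsection{Upper bound on the Poincar\'e constant}

Fix one $\kappa$ that serves in (PI) for all the ends, and a precompact connected open set $D\supset\{|x|\le2\}$ with smooth boundary. Let $r$ be so large that $\overline D\subset U$ and $\eta r\ge2+\diam K_i$ for all $i$.

Let $f\in C^1(\overline U)$ be non-constant, normalized so that $f_D=0$ and $\E(f,U)=1$. We must find $a\in\mathbb R$ with $\int_U|f-a|^2d\mu\lesssim W(r)$. Set
\[
u=\chi f,\qquad\chi(x)=\min\{1,(|x|-1)_+\}.
\]
Since $\chi=1$ outside $D$ and $\int_Df^2d\mu\le\Lambda(D)$, we have
\begin{equation}\label{cut}
\int_U|f-u|^2d\mu\lesssim1,\qquad\E(u,U)\lesssim1.
\end{equation}

Restrict $u$ to $U\cap E_i$ and extend it by zero to $K_i$. By \eqref{dist}, the result is a bounded locally Lipschitz function on $\{x\in M_i:d_i(x,K_i)<r\}$. It has energy $\lesssim1$ and vanishes on $B_i(o_i,1)$. Let $c_i$ be its median on $B_i(o_i,\eta r)$. In $M_i$, Lemma \ref{outer} with $S=K_i$ and Lemma \ref{series} with $R=\eta r$ give
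\[
\int_{U\cap E_i}|u-c_i|^2d\mu\lesssim r^2,\qquad c_i^2\lesssim h_i(r).
\]
We take $a=c_m$. Since $u=0$ on $K$, these bounds and \eqref{vol} yield
\begin{align*}
\int_U|u-c_m|^2d\mu
&\le\mu(K)c_m^2+2\sum_i\int_{U\cap E_i}|u-c_i|^2d\mu+2\sum_{i\ne m}\mu(U\cap E_i)\,|c_i-c_m|^2\\
&\lesssim h_m(r)+r^2+\sum_{i\ne m}V_i(r)\big(h_i(r)+h_m(r)\big).
\end{align*}
Each term is $\lesssim W(r)$ by \eqref{W}, because $1\lesssim V_n(r)$ and $r^2\lesssim V_n(r)h_n(r)$. Together with \eqref{cut}, this proves $\Lambda(U)\lesssim W(r)$.

\subsection{Lower bound on the Poincar\'e constant}

Put $A_i=E_i\cap\{r/2<|x|<r\}$. Since $M_i$ is connected and unbounded, there is $z\in E_i$ with $|z|=3r/4$. Then $B_i(z,r/4)\subset A_i$ and, for large $r$, $B_i(o_i,r)\subset B_i(z,2r)$. Hence $\mu(A_i)\gtrsim V_i(r)$ by (VD).

Fix $i\ne j$. Let $f(x)=h_i(|x|)-1$ on $E_i$ and $f=0$ elsewhere. This function is locally Lipschitz on $M$, so by smooth approximation it may be used in the definition of $\Lambda(U)$. It vanishes where $|x|\le1$, and $|\nabla f|\le2^{l+1}/V_i(2^l)$ almost everywhere on $\{2^l\le|x|<2^{l+1}\}$. By \eqref{vol}, (VD) and \eqref{h},
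\[
\E(f,U)\lesssim\sum_{1\le2^l\le r}\frac{4^l}{V_i(2^l)^2}\,V_i(2^{l+1})\lesssim h_i(r).
\]
On the other hand, $f=0$ on $A_j$, while $f\ge h_i(r/2)-1\gtrsim h_i(r)$ on $A_i$. For any constant $a$ we therefore have $|f-a|\gtrsim h_i(r)$ on the whole of one of these two sets. Thus
\[
\inf_a\int_U|f-a|^2d\mu\gtrsim\min\{V_i(r),V_j(r)\}\,h_i(r)^2.
\]
Dividing by the energy and maximizing over $i\ne j$ gives $\Lambda(U)\gtrsim W(r)$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
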